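\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Witt}{\operatorname{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\bbF}{\mathbf{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\form}[1]{\langle #1\rangle}

\begin{document}
\title{The lines on a smooth cubic surface generate a split symplectic algebra}
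\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kass and Wickelgren proved that the types of the lines on a smooth cubic surface over a field $k$ of characteristic $\neq 2$ satisfy
$\sum \Tr_{L/k}\form{\alpha}=15\form{1}+12\form{-1}$.
We lift this equality of quadratic forms to an isomorphism of algebras. The $54$ parabolic points of the lines generate an algebra of degree $8$ with symplectic involution, and we show that it is always split, over any ring containing $1/2$. The count of lines follows by taking a trace form. So do a count of the $36$ double-sixes and a relation in the Brauer group which the count of lines does not imply. In characteristic $0$ we prove that every identity among the parabolic points with values in $\GW$ or in mod $2$ cohomology follows from the splitting. We also find the Galois group of the parabolic points and characterize the Galois actions that occur.
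\end{abstract}
\maketitle

\section{Introduction}

This paper strengthens the arithmetic count of the lines on a smooth cubic surface $X\subset\bbP^3_k$, where $k$ is a field of characteristic $\neq2$. Over the complex numbers there are $27$ lines, by Cayley and Salmon. The planes through a line $\ell\subset X$ cut out residual conics, which meet $\ell$ in the orbits of an involution, the \emph{Segre involution}. Its two fixed points are the \emph{parabolic points} of $\ell$. If $\ell$ has field of definition $L$, then they have field of definition $L(\sqrt\alpha)$ for a class $\alpha\in L^*/(L^*)^2$, the \emph{type} of $\ell$. The line is \emph{hyperbolic} if $\alpha=1$ and \emph{elliptic} otherwise. A real surface has three more real hyperbolic lines than real elliptic lines \cite{Segre,FK,OT}. Kass and Wickelgren \cite{KW} proved the common generalization
\begin{equation}\label{eq:KW}
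\sum_{\text{lines}}\Tr_{L/k}\form{\alpha}=15\form{1}+12\form{-1}\quad\text{in }\GW(k).
\end{equation}

Equation \eqref{eq:KW} is not the only constraint on the types. This is easiest to see over a finite field. When all the lines are rational, \eqref{eq:KW} says that the number of elliptic lines is even. The full answer is as follows.

\begin{tm}\label{thm:finite}
Let $q$ be odd, and let $X$ be a smooth cubic surface whose $27$ lines are defined over $\bbF_q$. The set of elliptic lines is empty, or a double-six, or the set of $16$ lines skew to one line. All three cases occur when $q$ is sufficiently large.
\end{tm}

Over a general field we keep track of the Galois set $P_X$ of the $54$ parabolic points. A parabolic point is always considered together with its line, and $-p$ denotes the other parabolic point on the line of $p$. A \emph{triad} consists of three parabolic points, one on each line of a tritangent plane, whose linear span is a line. Consider the associative algebra over the separable closure $k_s$ with generators $e_p$ for $p\in P_X$ and relations
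\begin{equation}\label{eq:relations}
e_{-p}=-e_p,\qquad e_p^2=1,\qquad e_{p_1}e_{p_2}=e_{p_3}\ \text{ for each ordered triad }(p_1,p_2,p_3).
\end{equation}
It descends to a $k$-algebra $A_X$, with an involution $\sigma$ that fixes the generators.

Write $\bbP^3_k=\bbP(V)$, and give $M=V\oplus V^\vee$ its standard symplectic form.

\begin{tm}[Main Theorem]\label{thm:main}
For every smooth cubic surface $X\subset\bbP(V)$ there is an isomorphism of $k$-algebras
\[
A_X\cong\End_k(M)
\]
taking $\sigma$ to the symplectic adjoint. It can be chosen so that, if $E_p$ is the image of $e_p$, then $\bbP(V\cap E_pV)$ is the line of $p$, and $E_p$ induces the Segre involution on this line.

The same holds for a smooth cubic form in four variables over any $\bbZ[1/2]$-algebra.
\end{tm}

In Section~\ref{sec:counting} we attach a type $\delta$ to each double-six. If two opposite lines of the double-six are defined over its field of definition and have types $\alpha,\alpha'$ there, then $\delta=-\alpha\alpha'$.

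\begin{co}\label{cor:counts}
Let $X$ be a smooth cubic surface over $k$.
\begin{enumerate}
\item Equation \eqref{eq:KW} holds. Its analogue over any $\bbZ[1/2]$-algebra holds as an isometry.
\item For a tritangent plane defined over $k$, the product of the norms $N_{L/k}(\alpha)$ of the types of its lines is a square.
\item For a Galois stable set of six skew lines, the rank $6$ form $\sum\Tr_{L/k}\form{\alpha}$ has split Clifford algebra. If the six lines are rational, with types $\alpha_1,\dots,\alpha_6$, this says that in $\operatorname{Br}(k)$
\begin{equation}\label{eq:brauer}
(\alpha_1,\alpha_2)+(-\alpha_1\alpha_2\alpha_3,-\alpha_1\alpha_2\alpha_4)+(\alpha_1\alpha_2\alpha_3\alpha_4\alpha_5,\ \alpha_1\alpha_2\alpha_3\alpha_4\alpha_6)=0.
\end{equation}
\item The double-sixes satisfy $\sum\Tr_{L/k}\form{\delta}=20\form{1}+16\form{-1}$.
\end{enumerate}
\end{co}

For example, no smooth cubic surface over $\mathbf Q$ has six skew rational lines of types $1,1,1,-1,-3,-3$, because the left side of \eqref{eq:brauer} would be $(3,3)\ne0$. Parts (1) and (2) together do not exclude this surface. Part (2) determines the other $21$ types, and the resulting sum $7\form{1}+8\form{-1}+8\form{3}+4\form{-3}$ equals $15\form{1}+12\form{-1}$.

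One would like to know that there are no further constraints. Call a \emph{configuration} over a field $F$ a Galois set $P$, with an involution $p\mapsto-p$ and a set of triads, which is isomorphic to $P_X$ once the Galois action is forgotten. This notion does not depend on $X$. A configuration has an algebra $A_P$, defined as above. An \emph{invariant} over $k$ assigns to each configuration over each field $F\supset k$ an element of $\GW(F)$, or of $H^*(F,\bbZ/2)$, compatibly with isomorphisms and field extensions. The difference of the two sides of \eqref{eq:KW} is an example.

\begin{tm}\label{thm:optimal}\leavevmode
\begin{enumerate}
\item The automorphism group $G$ of the configuration is an extension of $W(E_6)$ by $(\bbZ/2)^6$. In every characteristic $\ne2$, it is the geometric monodromy group of the $54$ parabolic points. For all sufficiently large odd $q$, every conjugacy class of $G$ is the Frobenius class of a smooth cubic surface over $\bbF_q$.
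\item Let $k$ have characteristic $0$. An invariant over $k$ vanishes on $P_X$ for all smooth cubic surfaces $X$ over all extensions of $k$ if and only if it vanishes on all configurations $P$ with $A_P$ split.
\end{enumerate}
\end{tm}

Thus in characteristic $0$ the Main Theorem implies every identity of the kind \eqref{eq:KW}. We have not extended part (2) to positive characteristic. In view of part (2), one might hope that every configuration with split algebra comes from a surface. This is false, but it becomes true when the geometric part of the Main Theorem is included.

\begin{tm}\label{thm:converse}\leavevmode
\begin{enumerate}
\item A configuration $P$ over $k$ comes from a smooth cubic surface over $k$ if and only if there is an isomorphism $A_P\cong\End_k(M)$ of algebras with involution such that the spaces $V\cap E_pV$ are nonzero, and those belonging to skew lines have zero intersection.
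\item Over some extension of $k$ there is a configuration $P$, with all lines rational and $A_P$ split, that does not come from a cubic surface.
\end{enumerate}
\end{tm}

The proof of the Main Theorem uses neither Euler classes nor \eqref{eq:KW}. When $3$ is invertible we write down $E_p$ from a normal form for the equation of $X$ along a line, and we check \eqref{eq:relations} on one tritangent plane. We then extend the result over the prime $3$ in the universal family. Theorem~\ref{thm:optimal} rests on a degeneration to the Cayley cubic and on a splitting principle for the symmetric pair $(\mathfrak e_6,\mathfrak{sp}_8)$.

\subsection{Relation to other work}
Levine \cite{Levine} and Bachmann--Wickelgren \cite{BW} extended \eqref{eq:KW} to lines on other hypersurfaces and to linear spaces on complete intersections. The latter also treat characteristic $2$ and base rings, with values in Grothendieck--Witt groups. Pauli \cite{Pauli} and Espreafico--McKean--Pauli \cite{EMP} express the local indices of lines on hypersurfaces through Segre involutions. There are related counts for bitangents \cite{LV} and for other del Pezzo surfaces \cite{Darwin,Chachay}. For a cubic surface over a field, the Euler number computations give \eqref{eq:KW}. Bayer-Fluckiger and Serre \cite{BS} compute the trace form of the $27$ lines without their types, using a splitting principle for Weyl groups. Section~\ref{sec:complete} adapts Serre's proof of that principle for symmetric groups \cite{GMS}.

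The finite groups that appear here are well known. The $e_p$ generate an extraspecial group of order $128$, whose relation to the root system $E_6$ and to the $27$ lines appears in \cite{Lurie} and \cite{LSVP}, and $G$ is the extended Weyl group of Tits \cite{Tits}. The closest arithmetic work is that of Thorne \cite{Thorne}, with an appendix by Kaletha. To a plane quartic with a rational bitangent in characteristic $0$, Thorne attaches a Galois action on this extraspecial group, by means of Mumford's theta group, and an orbit for the split pair $(\mathfrak e_6,\mathfrak{sp}_8)$. Such a quartic arises from a cubic surface with a rational point off its lines. We expect his group to agree with ours in that situation, but we neither prove nor use this. Our construction needs no rational point, and it is its description by parabolic points that gives information on the types. The correspondence between extraspecial groups and Cartan subspaces used in Section~\ref{sec:complete} is also found in \cite{Thorne}.

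Hyperbolic and elliptic lines over finite fields go back to Hirschfeld \cite{Hirschfeld}. We claim no priority for the elementary geometry of a single tritangent plane, which suffices for Corollary~\ref{cor:counts}(2) and for the first assertion of Theorem~\ref{thm:finite}.

\section{Notation and conventions}

Fields have characteristic $\neq2$, except in Remark~\ref{rmk:two}. Lines, double-sixes and parabolic points are taken over $k_s$. Sums of traces and products of norms run over Galois orbits, with $L$ the field of definition. We often omit extensions of scalars from the notation.

The module $V$ is free of rank $4$ with a fixed basis. The symplectic form $\omega$ on $M=V\oplus V^\vee$ vanishes on $V$ and on $V^\vee$, and $\omega(v,x)=x(v)$ for $v\in V$ and $x\in V^\vee$. For a parabolic point $p$, we write $S_p\subset V$ for the rank $2$ subspace defining its line. We write $s_p$ for the involution of $S_p$ that is $-1$ on $p$ and $+1$ on $-p$. It lifts the Segre involution.

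We use Schl\"afli's labels $a_i,b_i,c_{ij}$ for the lines. The $a_i$ and $b_i$ form a double-six, in which $a_i$ and $b_i$ are \emph{opposite}. The $45$ tritangent planes contain the \emph{triangles} $\{a_i,b_j,c_{ij}\}$ and $\{c_{ij},c_{kl},c_{mn}\}$. Each line lies in five triangles.

Let $B=\Spec R$ be the scheme of smooth cubic forms over $\bbZ[1/2]$. It is the complement of the discriminant in affine $20$-space, so $R$ is regular and factorial, and $3$ is prime in $R$. The scheme of lines $\mathcal L\to B$ is finite \'etale of degree $27$, and the scheme of parabolic points $\mathcal P\to\mathcal L$ is finite \'etale of degree $2$. The fibers of $\mathcal L$ over $\bbZ[1/2]$ are irreducible, being open in vector bundles over the Grassmannian.

We use the following from \cite[\S\S3, 5]{KW}. The type of a line $x_1=x_2=0$ on $\{f=0\}$ is the resultant of the restrictions of $\partial f/\partial x_1$ and $\partial f/\partial x_2$ to the line. This is also the Jacobian determinant of the four equations of $\mathcal L$ in a standard chart of the Grassmannian. It is nonzero whenever the surface is smooth along the line.

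\section{Parabolic points and triads}

Here we show that the configuration of parabolic points is locally constant in families.

\begin{lm}\label{lm:triangle}
Let $X=\{f=0\}$ be smooth over an algebraically closed field, and let $\ell_1,\ell_2,\ell_3$ be a triangle of lines with no common point. There are coordinates in which $\ell_i=\{z_0=z_i=0\}$ and
\begin{equation}\label{eq:triangle}
f=2z_1z_2z_3+z_0(z_1^2+z_2^2+z_3^2)+2z_0^2(\lambda_1z_1+\lambda_2z_2+\lambda_3z_3)+\lambda_0z_0^3 .
\end{equation}
\end{lm}

\begin{proof}
Write $f=cz_1z_2z_3+z_0Q$ with $c\neq0$. Smoothness at the vertices says that the coefficients of $z_1^2,z_2^2,z_3^2$ in $Q$ are nonzero. Scale the coordinates to make them $1$ and to make $c=2$. Adding multiples of $z_0$ to $z_1,z_2,z_3$ then removes the terms $z_0z_iz_j$ with $0<i<j$.
\end{proof}

\begin{lm}\label{lm:triads}
Among the eight triples of parabolic points on a triangle, replacing one point $p$ by $-p$ interchanges triads and nontriads. The ordered triads form an open and closed subscheme of $\mathcal P\times_B\mathcal P\times_B\mathcal P$.
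\end{lm}

\begin{proof}
In \eqref{eq:triangle}, let $w_0,\dots,w_3$ be the dual basis. The residual conics cut $\ell_1$ in the pencil spanned by $z_2z_3$ and $z_2^2+z_3^2$, so its parabolic points are $[w_2\pm w_3]$. For signs $\epsilon_i$, the points $[w_2-\epsilon_1w_3]$, $[w_3-\epsilon_2w_1]$, $[w_1-\epsilon_3w_2]$ span a line exactly when $\epsilon_1\epsilon_2\epsilon_3=1$. This proves the first assertion for triangles with no common point, which include all triangles of the generic surface.

The ordered triples of parabolic points on triangles form a finite \'etale $B$-scheme. Let $\Theta$ be the union of the components whose generic point is a triad. Changing one sign interchanges $\Theta$ and its complement, and every triple in $\Theta$ is linearly dependent. So on a triangle with no common point, $\Theta$ is the set of triads.

Suppose the three lines have a common point $o$. It is parabolic on each of them, because the other two lines form a residual conic. Let $p_1,p_2,p_3$ be the other parabolic points. The triple $(o,p_2,p_3)$ spans a plane, so it is not in $\Theta$. Hence $\Theta$ consists of $(p_1,p_2,p_3)$ and the three triples like $(o,o,p_3)$. These span lines, while the other four triples span a point or a plane. So again $\Theta$ is the set of triads.
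\end{proof}

Since $B$ is connected, the configuration is the same for all $X$ up to isomorphism, apart from the Galois action. The relations \eqref{eq:relations} define, by \'etale descent, an $R$-algebra with involution $\mathcal A$. For a surface over any $\bbZ[1/2]$-algebra, $A_X$ is the pullback of $\mathcal A$.

\section{The involution attached to a parabolic point}

We now construct $E_p$ over $\bbZ[1/6]$ and use it to determine the structure of $\mathcal A$.

\begin{lm}\label{lm:adapted}
\'Etale locally on $\mathcal P$ there are coordinates $x_+,x_-,y_+,y_-$ such that the line of $p$ is $\{x_+=x_-=0\}$, the form $y_+$ vanishes at $p$, and
\begin{equation}\label{eq:adapted}
f=x_+y_+^2+x_-y_-^2+2\mu_+x_-^2y_++2\mu_-x_+^2y_-+C(x_+,x_-)
\end{equation}
for scalars $\mu_\pm$ and a binary cubic $C$. They are unique up to $y_\pm\mapsto t_\pm y_\pm$, $x_\pm\mapsto t_\pm^{-2}x_\pm$.
\end{lm}

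\begin{proof}
Write $f=x_1Q_1(y)+x_2Q_2(y)$ modulo $(x_1,x_2)^2$, where $x_1,x_2$ vanish on the line. The pencil of $Q_1,Q_2$ has no base point, so it is spanned by the squares $y_+^2,y_-^2$ vanishing at $p,-p$. This gives the first two terms of \eqref{eq:adapted}. It determines $x_\pm$, and the restrictions of $y_\pm$ to the line, up to the stated scaling. Adding a linear form $h(x_+,x_-)$ to $y_\pm$ changes the part of $f$ that is linear in $y$ by $2x_\pm hy_\pm$. So there is exactly one way to bring this part into the stated form.
\end{proof}

\begin{df}\label{df:E}
Suppose that $6$ is invertible. Let $d$ be the determinant of the coordinates of Lemma~\ref{lm:adapted}, and let $v_+,v_-,u_+,u_-$ be $d^2$ times the basis dual to $x_+,x_-,y_+,y_-$. Put
\begin{equation}\label{eq:eigenspaces}
M_\pm=\operatorname{span}\bigl(u_\pm,\quad x_\mp+v_\pm,\quad x_\pm-2v_\mp,\quad y_\pm-2\mu_+\mu_-u_\mp\bigr)\subset M.
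\end{equation}
The eight vectors form a basis of $M$, because $3$ is invertible. Let $E_p$ act by $\pm1$ on $M_\pm$.
\end{df}

\begin{lm}\label{lm:E}
The involution $E_p$ does not depend on the coordinates, so it is defined on all of $\mathcal P[1/3]$. It is self-adjoint, $E_{-p}=-E_p$, and $E_p$ restricts to $s_p$ on $S_p$. The alternating form $\omega_p(v,v')=\omega(v,E_pv')$ on $V$ has radical $S_p$ at every point.
\end{lm}

\begin{proof}
The scaling of Lemma~\ref{lm:adapted} multiplies $d$ by $(t_+t_-)^{-1}$ and $\mu_+\mu_-$ by $(t_+t_-)^3$. It therefore multiplies $v_\pm$ by $t_\mp^{-2}$ and $\mu_+\mu_-u_\mp$ by $t_\pm$. So it only rescales each vector in \eqref{eq:eigenspaces}.

Self-adjointness means $\omega(M_+,M_-)=0$. With $\mu=2\mu_+\mu_-$, the only pairings that have nonzero terms are
\begin{gather*}
\omega(x_-+v_+,\,x_++v_-)=-d^2+d^2,\qquad \omega(x_+-2v_-,\,x_--2v_+)=2d^2-2d^2,\\
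\omega(y_+-\mu u_-,\,y_--\mu u_+)=\mu d^2-\mu d^2 .
\end{gather*}
Replacing $p$ by $-p$ interchanges the subscripts, so $E_{-p}=-E_p$. We have $p=[u_-]$ and $E_pu_\pm=\pm u_\pm$, so $E_p$ restricts to $s_p$, and $S_p$ lies in the radical of $\omega_p$. Finally $3E_pv_+=2x_--v_+$, so $\omega_p(v_-,v_+)=2d^2/3$ is a unit.
\end{proof}

The next computation is the main step.

\begin{pr}\label{pr:triad}
If $(p_1,p_2,p_3)$ is a triad, then $E_{p_1}E_{p_2}=E_{p_3}$.
\end{pr}

\begin{proof}
By Lemma~\ref{lm:triads} it suffices to work at a geometric generic point of $B$, so we may assume \eqref{eq:triangle}. Let $d$ be the determinant of the $z_i$, and let $w_0,\dots,w_3$ now be $d^2$ times the dual basis. Changing two signs does not affect the assertion, so we take $p_1=[w_2-w_3]$, $p_2=[w_3-w_1]$, $p_3=[w_1-w_2]$. Define elements of $M$ by
\[
\xi_0=z_0-w_0,\qquad \xi_i=z_i+w_i-2(\lambda_jw_k+\lambda_kw_j)\quad\text{for }\{i,j,k\}=\{1,2,3\}.
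\]
The two quadruples
\[
(\xi_0/3,\ w_1,\ w_2,\ w_3)\qquad\text{and}\qquad(-3w_0,\ \xi_1,\ \xi_2,\ \xi_3)
\]
together form a basis of $M$. We claim that $E_{p_1}$ permutes each quadruple by $(01)(23)$. By cyclic symmetry $E_{p_2}$ and $E_{p_3}$ then act by $(02)(13)$ and $(03)(12)$, and the proposition follows.

Completing squares shows that \eqref{eq:adapted} holds for $p_1$ with
\[
x_\pm=\tfrac12(z_0\pm z_1),\qquad \mu_\pm=\tfrac12(\lambda_2\pm\lambda_3),\qquad y_\pm=z_2\pm z_3+\mu_\pm(x_\pm+2x_\mp).
\]
These coordinates have determinant $\pm d$, and
\[
u_\pm=\tfrac12(w_2\pm w_3),\qquad v_\pm=w_0\pm w_1-\mu_\pm u_\pm-2\mu_\mp u_\mp .
\]
Modulo $u_+$, the other three generators of $M_+$ are
\begin{align*}
m_1&\equiv x_-+w_0+w_1-2\mu_-u_-,\\
m_2&\equiv x_+-2w_0+2w_1+2\mu_-u_-,\\
m_3&\equiv z_2+z_3+\mu_+(x_++2x_-)-2\mu_+\mu_-u_- .
\end{align*}
Also $\xi_1\equiv z_1+w_1+4\mu_-u_-$ and $\xi_2+\xi_3\equiv z_2+z_3-4\mu_+w_1$. Hence
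\[
m_1+m_2\equiv\xi_0+3w_1,\qquad m_2-m_1\equiv\xi_1-3w_0,\qquad m_3-\mu_+(2m_1+m_2)\equiv\xi_2+\xi_3 .
\]
So $M_+$ contains $\xi_0+3w_1$, $\xi_1-3w_0$, $w_2+w_3$ and $\xi_2+\xi_3$. Changing the signs of $z_1,z_3,\lambda_1,\lambda_3$ preserves \eqref{eq:triangle}, negates $w_1,w_3,\xi_1,\xi_3$, and interchanges the subscripts $\pm$. So $M_-$ contains $\xi_0-3w_1$, $\xi_1+3w_0$, $w_2-w_3$ and $\xi_2-\xi_3$. This proves the claim.
\end{proof}

Let $H$ be the abstract group generated by the $e_p$ and a central element $-1$ of square $1$, subject to \eqref{eq:relations}. Put $\overline H=H/\{\pm1\}$. Call a set of lines \emph{even} if it contains $0$ or $2$ lines of each triangle.

\begin{pr}\label{pr:H}\leavevmode
\begin{enumerate}
\item The elements $e_p,e_{p'}$ commute if their lines meet and anticommute if their lines are skew. The group $H$ has order $128$ and center $\{\pm1\}$. \'Etale locally, $\mathcal A$ is the Clifford algebra on six generators $e_p$ belonging to any six skew lines.
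\item The noncentral involutions of $H$ are the $54$ elements $e_p$. The elements of order $4$ form $36$ pairs $\pm r_D$, indexed by the double-sixes $D$. We have $r_D=\pm e_pe_{p'}$ for $p,p'$ on opposite lines of $D$, and $r_D$ anticommutes with $e_p$ exactly when the line of $p$ is in $D$.
\item The even sets are the empty set, the double-sixes, and the sets of $16$ lines skew to a line.
\item The automorphism group $G$ of the configuration is $\Aut(H)$. The kernel of its action on the lines is $\overline H$, acting by conjugation.
\end{enumerate}
\end{pr}

\begin{proof}
(1) Generators on lines that meet commute by \eqref{eq:relations}. Denote the image of $e_p$ in $\overline H$ by the name of its line. In $\overline H$ we have
\[
a_1b_3b_2c_{23}=c_{13}a_3=b_1=c_{12}a_2=a_1b_2b_3c_{23}.
\]
Any two skew lines can be labelled $b_2,b_3$, so $\overline H$ is abelian. From $a_ib_j=c_{ij}=a_jb_i$ we see that $r=a_ib_i$ does not depend on $i$ and that $c_{ij}=a_ia_jr$. Then $c_{12}c_{34}c_{56}=1$ gives $r=a_1\cdots a_6$. So the $a_i$ generate $\overline H$.

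Take any surface over an algebraically closed field of characteristic $0$. By Lemma~\ref{lm:E} and Proposition~\ref{pr:triad}, $H$ acts on $M$, so $-1\neq1$ in $H$. Let $p,p'$ lie on skew lines, and write $e_pe_{p'}e_p=\epsilon e_{p'}$ with $\epsilon=\pm1$. For $v,v'\in S_p$ we get $\omega_{p'}(s_pv,s_pv')=\epsilon\,\omega_{p'}(v,v')$. The form $\omega_{p'}$ is nondegenerate on $S_p$, so $\epsilon=\det s_p=-1$.

Thus $H$ is a quotient of the group of order $128$ generated by six anticommuting involutions. That group has center $\{\pm1\}$, so each nontrivial normal subgroup contains $-1$. Hence it equals $H$, and the description of $\mathcal A$ follows.

(2) A product of $m$ of the six generators is an involution for $m=1,4,5$ and has square $-1$ for $m=2,3,6$. This gives $27$ and $36$ pairs. The element $e_p$ anticommutes with the generators on the $16$ lines skew to its line. A product over $a_1$ and $b_1$ anticommutes with the generators on the $a_i$ and $b_i$, and with no others. These $27+36$ sets of lines are distinct, so we have found all the pairs.

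(3) Even sets correspond to characters of $\overline H$. Since $H$ has center $\{\pm1\}$, each character is the commutator with a unique element of $\overline H$. Now apply (2).

(4) If $e_{p_1}e_{p_2}=e_{p_3}$, then $e_{p_1}$ and $e_{p_2}$ commute and lie on different lines, so $(p_1,p_2,p_3)$ is a triad. Thus the configuration can be recovered from $H$. An automorphism that fixes all lines interchanges $p$ and $-p$ on an even set of lines, so it is inner.
\end{proof}

In particular $\mathcal A$ is an Azumaya algebra of degree $8$. We have $\sigma(h)=h^{-1}$ for $h\in H$. So the symmetric elements have the basis consisting of $1$ and one $e_p$ for each line, the skew elements have the basis $r_D$, and $\sigma$ is symplectic. A noncentral element of $H$ is conjugate to its negative, so it has reduced trace $0$.

\section{Counting lines and double-sixes}\label{sec:counting}

\begin{proof}[Proof of the Main Theorem]
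It suffices to treat the universal surface over $R$. The map $e_p\mapsto E_p$ is a homomorphism $\mathcal A[1/3]\to\End(M\otimes R[1/3])$ of algebras with involution. Both are Azumaya of degree $8$, so it is an isomorphism. Since $V$ is Lagrangian, $V\cap E_pV$ is the radical of $\omega_p$. So Lemma~\ref{lm:E} proves the theorem over $R[1/3]$.

The Brauer group of the regular domain $R$ injects into that of its fraction field \cite[Theorem 7.2]{AG}. Hence $\mathcal A\cong\End(N)$ for a projective module $N$ of rank $8$. The rings $R$ and $R[1/3]$ have trivial Picard groups. So $\sigma$ is adjoint to a nondegenerate alternating form $\omega'$ on $N$, and there is an isomorphism of $\mathcal A[1/3]$-modules $M\otimes R[1/3]\cong N[1/3]$, which respects the forms up to a unit. Restrict it to $V$ and multiply by a power of $3$. We get a map
\[
\iota\colon V\otimes R\to N
\]
that is nonzero modulo $3$, has isotropic image, and satisfies $e_p\iota=\iota s_p$ on $S_p$.

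The form $\omega'_p(v,v')=\omega'(\iota v,e_p\iota v')$ has $S_p$ in its radical. It is therefore a section of the line bundle $\det(V/S_p)^\vee$ on $\mathcal P$, and it vanishes nowhere on $\mathcal P[1/3]$. Its zero locus is thus a union of components of $\mathcal P_{\bbF_3}$, stable under $p\mapsto-p$. Since $\mathcal L_{\bbF_3}$ is irreducible, the zero locus is empty or is all of $\mathcal P_{\bbF_3}$.

Suppose it is all of $\mathcal P_{\bbF_3}$, and work at a geometric generic point of $B_{\bbF_3}$. Every alternating form on $N$ is $\omega'(\,\cdot\,,u\,\cdot\,)$ with $u$ in the span of $1$ and the $e_p$. So every alternating form vanishes on the image of $\iota$, and $\iota$ has rank $1$. Choose $p,p'$ on two skew lines that do not lie in the plane $\bbP(\ker\iota)$. Then the image $\iota(S_p)=\iota(S_{p'})$ is a common eigenline of the anticommuting involutions $e_p$ and $e_{p'}$. This is impossible.

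So at every geometric point $\omega'_p$ has radical $S_p$, and $\ker\iota\subset\bigcap_pS_p=0$. The image of $\iota$ is therefore a Lagrangian direct summand of $N$. Choosing a Lagrangian complement extends $\iota$ to an isometry $M\otimes R\cong N$, which gives the required isomorphism.
\end{proof}

\begin{df}
Let $D$ be a double-six with field of definition $L$. The Galois group of $L$ acts on $\sqrt{-1}\,r_D\in A_X\otimes k_s$ through a quadratic character. The \emph{type} of $D$ is the corresponding class $\delta\in L^*/(L^*)^2$.
\end{df}

\begin{proof}[Proof of Corollary~\ref{cor:counts}]
(1) The left side of \eqref{eq:KW} is the space of regular functions $\phi$ on the scheme of parabolic points with $\phi(-p)=-\phi(p)$, under the quadratic form $\sum\phi(p)^2$. Here the sum has one term for each of the $27$ lines. Indeed, on the orbit of a line such a function is $c\sqrt\alpha$ with $c\in L$. This description is the analogue of the left side over a ring.

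The map $\phi\mapsto\sum\phi(p)E_p$ is an isometry onto the self-adjoint endomorphisms $u$ of $M$ of trace $0$, with the form $\frac18\tr(u^2)$. These are the matrices
\[
u=\begin{pmatrix}T&U\\ U'&T^t\end{pmatrix},\qquad \tr T=0,\quad U,U'\text{ alternating},
\]
and $\frac18\tr(u^2)=\frac14(\tr T^2+\tr UU')$. The diagonal matrices $T$ have the orthonormal basis $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(1,-1,-1,1)$. The other entries of $T$ give six hyperbolic planes, and $U,U'$ give six more. The total is $15\form1+12\form{-1}$.

(2) The Galois group acts on the six parabolic points of the plane by signed permutations. The product of the signs is the quadratic character attached to $\prod N_{L/k}(\alpha)$. It is trivial by Lemma~\ref{lm:triads}, because triads are preserved.

(3) If $\phi$ is supported on six skew lines, then $(\sum\phi(p)e_p)^2=\sum\phi(p)^2$. By Proposition~\ref{pr:H}(1), this identifies the Clifford algebra with $A_X$. The left side of \eqref{eq:brauer} is the usual decomposition of the Clifford algebra of $\form{\alpha_1,\dots,\alpha_6}$ into quaternion algebras \cite[Chapter V]{Lam}.

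(4) The elements $\sqrt{-1}\,r_D$ form an orthonormal basis of $\mathfrak{sp}(M)$ for $\frac18\tr(u^2)$. As in (1), this form is therefore $\sum\Tr_{L/k}\form\delta$. Now $u$ has diagonal blocks $T,-T^t$ with $T$ arbitrary, and $U,U'$ are symmetric. We get $4\form1$ and $6+10$ hyperbolic planes.
\end{proof}

\begin{rmk}\label{rmk:two}
One has to invert $2$. In characteristic $2$ the type can still be defined as a resultant, and \eqref{eq:KW} holds in $\GW(k)$ \cite{BW}, but it need not be an isometry. The right side represents only squares. The left side, for the generic cubic containing a fixed line, represents the generic resultant of two binary quadrics, which is not a square.
\end{rmk}

\section{Monodromy of the parabolic points}

We compute the Galois action near the Cayley cubic.

\begin{lm}\label{lm:cayley}
Over $F=k((t_1))\cdots((t_4))$, the surface $X$ given by
\[
f=x_1x_2(x_3+x_4)+(x_1+x_2)x_3x_4+\textstyle\sum_j t_jx_j^3
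\]
is smooth, and its lines have splitting field $F(\sqrt{t_1},\dots,\sqrt{t_4})$. There are commuting elements $r_1,\dots,r_4\in H$ of order $4$, distinct up to sign, such that each $\sqrt{-1}\,r_j$ is defined over $F$. Conjugation by $r_j$ lies in the image of the Galois group in $G$.
\end{lm}

\begin{proof}
At $t=0$ the surface is singular only at the four coordinate points, which are nodes. In the affine chart around the $j$th node, that node remains a nondegenerate critical point of $f$, so no other critical point specializes to it. There $f$ has the value $t_j\neq0$. So $X$ is smooth.

The line $x_1+x_2=x_3+x_4=0$ and its two permutations avoid the nodes. They lift to lines over $k[[t_1,\dots,t_4]]$ whose types are units. Put $\tau_j=\sqrt{t_j}$, and substitute
\[
x_3=\tau_1ax_1+\tau_2bx_2,\qquad x_4=\tau_1cx_1+\tau_2dx_2 .
\]
The four coefficients of the resulting binary cubic are divisible by $\tau_1^2,\tau_1,\tau_2,\tau_2^2$. Modulo the maximal ideal of $k[[\tau_1,\tau_2,t_3,t_4]]$, the quotients are
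\[
ac+1,\qquad a+c,\qquad b+d,\qquad bd+1.
\]
These equations have four simple solutions, which lift to four lines over that ring. Their types are Jacobian determinants with respect to $\tau_1a,\tau_2b,\tau_1c,\tau_2d$, so they are $\tau_1\tau_2$ times units. The sign changes of $\tau_1,\tau_2$ permute the four lines simply transitively. The six pairs of nodes give $24$ lines in this way. So we have found all the lines and their splitting field.

The parabolic points are defined over the compositum of $F$, $k_s$ and the $t_j^{1/4}$. Let $g_j$ multiply $t_j^{1/4}$ by $\sqrt{-1}$, fixing $k_s$ and the other fourth roots. Let $D_j$ be the set of $12$ lines that specialize to lines through the $j$th node. Then $g_j$ fixes the parabolic points of the other $15$ lines, while $g_j^2$ fixes all lines and interchanges $\pm p$ exactly on $D_j$. By Proposition~\ref{pr:H}(3), $D_j$ is a double-six. Put $r_j=r_{D_j}$.

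For $r\in H$ of order $4$, let $n(r)$ be conjugation by $1+r$. It fixes the elements of $H$ that commute with $r$ and multiplies the others by $r$. So $n(r)\in G$, we have $n(-r)=n(r)^{-1}$, and $n(r)^2$ is conjugation by $r$. In particular $n(r)$ determines $r$. Only one nontrivial automorphism of the incidence graph fixes the $15$ lines outside $D_j$, so $g_j$ and $n(r_j)$ act in the same way on lines. They differ by a sign change on an even subset of $D_j$, that is, by $1$ or $n(r_j)^2$. After choosing the sign of $r_j$, we have $g_j=n(r_j)$.

If $\gamma$ is in the Galois group and $\gamma(\sqrt{-1})=\epsilon\sqrt{-1}$, then $\gamma g_j\gamma^{-1}=g_j^\epsilon$. Hence $\gamma(r_j)=\epsilon r_j$, and $\sqrt{-1}\,r_j$ is rational. Taking $\gamma=g_m^2$ shows that $r_j$ and $r_m$ commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(1)]
Let $k$ be algebraically closed, and let $\Gamma\subset G$ be the monodromy group over $B_k$. It maps onto the automorphism group $W(E_6)$ of the incidence graph \cite{Harris,Fang}. Indeed, cubic surfaces with six ordered skew lines are blow-ups of six points of the plane, so they form an irreducible family. By Lemma~\ref{lm:cayley}, $\Gamma\cap\overline H$ is a nontrivial subgroup of $\overline H$. It is a union of $W(E_6)$-orbits, and these have sizes $1$, $27$ and $36$. Its order is a power of $2$, so it is $64$. Thus $\Gamma=G$.

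The Galois closure of $\mathcal P\to B$ is therefore a $G$-cover with geometrically connected fibers over $\bbZ[1/2]$. By the uniform Chebotarev theorem \cite[\S9.7]{KS}, the proportion of points of $B(\bbF_q)$ with Frobenius in a given class $C$ is $|C|/|G|+O(q^{-1/2})$, with a constant independent of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Frobenius lies in $\overline H$, and the elliptic lines form the corresponding even set. Apply Proposition~\ref{pr:H}(3) and Theorem~\ref{thm:optimal}(1).
\end{proof}

\section{Completeness of the count}\label{sec:complete}

In this section $k$ has characteristic $0$, and we prove Theorem~\ref{thm:optimal}(2). One direction is the Main Theorem. For the other, let $I$ be an invariant that vanishes on all cubic surfaces. We treat values in $\GW$. The proof for cohomology is the same, with cup products of the classes $(z_m)$ in place of the forms $\form{\prod z_m}$. Any two configurations become isomorphic over a common extension field, so $I$ has rank $0$. We may therefore take its values in the Witt ring $\Witt$.

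We use two standard facts; compare \cite{GMS} and \cite[Chapters VI and IX]{Lam}.
\begin{itemize}
\item[(a)] For a family of configurations over a smooth integral variety, the generic value of $I$ is unramified in codimension $1$. If this value is $\sum c_\chi\form\chi$, with constants $c_\chi$ and units $\chi$, then the same formula holds at every point. Indeed, the family is constant over a completed local ring $\kappa[[t_1,\dots,t_n]]$, and $\Witt(\kappa)$ injects into $\Witt(\kappa((t_1))\cdots((t_n)))$.
\item[(b)] A class in $\Witt(F(z_1,\dots,z_n))$ that is unramified on affine space is constant. A class that is unramified on $\mathbf G_m^n$ is a $\Witt(F)$-linear combination of the forms $\form\chi$ with $\chi$ a squarefree monomial. This follows by induction from Milnor's exact sequence.
\end{itemize}

Let $K=\PSp(M)$. Let $Z$ be the variety of subgroups of $\Sp(M)$ that are geometrically conjugate to the group generated by the $E_p$. We denote its points by $H$. Each automorphism of $H$ extends to the algebra with involution $\End(M)$, so the stabilizer of $H$ in $K$ is $G$. The noncentral involutions form a family of configurations over $Z$. A split algebra has only one symplectic involution up to isomorphism, so every configuration over $F$ with split algebra comes from $Z(F)$. We must show that $I$ vanishes on $Z$.

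Recall the symmetric pair of type EI. It is a Lie algebra $\g=\g_0\oplus\g_1$ of type $E_6$, where $\g_0=\mathfrak{sp}(M)$ and $\g_1$ is the $42$-dimensional kernel of the contraction $\wedge^4M\to\wedge^2M$. The group $K$ acts on $\g$ and commutes with the involution $\theta$ defining the grading.

\begin{lm}\label{lm:cartan}
For a geometric point $H$ of $Z$, the space $\h=\g_1^H$ is a Cartan subalgebra of $\g$. Its normalizer in $K$ is $G$, and $G/\overline H$ is its Weyl group. For each pair of roots $\pm\beta$, the line $\g_0\cap(\g_\beta\oplus\g_{-\beta})$ is spanned by an element $r_\beta\in H$ of order $4$, and all elements of order $4$ arise in this way. Two of them commute exactly when the roots are proportional or orthogonal.
\end{lm}

\begin{proof}
The elements $e_p$ and $r_D$ have traces $10$ and $2$ on $\g_1$. So $\dim\h=(42+27\cdot10+36\cdot2)/64=6$. Since $\g_0^H=0$, we have $\h=\g^H$, and $[\h,\h]\subset\g_0^H$ vanishes. The fixed subalgebra of a finite group is reductive in $\g$, so $\h$ is a Cartan subalgebra.

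An element of $K$ centralizing $\h$ lies in the maximal torus of the adjoint group and commutes with $\theta$, which inverts this torus. So the centralizer has order at most $2^6$, and it equals $\overline H$. Thus $\h$ and $H$ have the same normalizer $G$. The group $G/\overline H$ embeds in the Weyl group and has the same order.

The space $\g_0$ is the sum of the $36$ lines $\g_0\cap(\g_\beta\oplus\g_{-\beta})$, each stable under $H$. The $r_D$ form a basis of eigenvectors for $H$ with distinct characters, so they span these lines. The last assertion holds because $\beta+\beta'$ or $\beta-\beta'$ is a root exactly when $\beta,\beta'$ are neither proportional nor orthogonal.
\end{proof}

Fix commuting elements $\rho_1,\rho_2,\rho_3\in\mathfrak{sp}(M)$ over $k$ with $\rho_m^2=1$ and with one-dimensional joint eigenspaces. For $0\le j\le3$, let $Z_j\subset Z$ consist of the subgroups containing $\sqrt{-1}\,\rho_1,\dots,\sqrt{-1}\,\rho_j$. Let $T_j\subset K$ be the split torus with Lie algebra spanned by $\rho_1,\dots,\rho_j$, and let $K_j$ be its centralizer in $K$. The group $K_j$ is connected, and $K_3$ is a split maximal torus.

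\begin{lm}\label{lm:Zj}
The variety $Z_j$ is nonempty and homogeneous under $K_j$. Suppose $H\in Z(F)$ contains commuting elements $r_1,\dots,r_j$ of order $4$, distinct up to sign, with each $\sqrt{-1}\,r_m$ defined over $F$. Then $H$ is conjugate under $K(F)$ to a point of $Z_j(F)$.
\end{lm}

\begin{proof}
A product of two of the $r_m$ is a noncentral involution. As $j\le 3$, the $r_m$ are therefore independent in $\overline H$. Their nonempty products have trace $0$, so their joint eigenspaces have dimension $2^{3-j}$. For $j\geq1$ the form $\omega$ pairs each joint eigenspace with the opposite one. Hence $(\sqrt{-1}\,r_m)$ is conjugate to $(\rho_m)$ under $\Sp(M)(F)$. This proves the last assertion, and it shows that $Z_j$ is nonempty.

For homogeneity we need $G$ to be transitive on the tuples $(r_1,\dots,r_j)$. The Weyl group is transitive on ordered $j$-tuples of orthogonal roots, because $E_6$ and the successive orthogonal complements $A_5$ and $A_3$ are irreducible. By independence, $\overline H$ changes the signs of the $r_m$ arbitrarily.
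\end{proof}

\begin{lm}\label{lm:base}
The invariant $I$ vanishes on $Z_3$.
\end{lm}

\begin{proof}
The variety $Z_3$ is a torsor under a split torus $K_3/C$ with $C$ finite. So it has a rational point $H_0$, and $Z_3\cong\mathbf G_m^4$. By (a) and (b), $I=\sum c_\chi\form\chi$ on $Z_3$, where $c_\chi\in\Witt(k)$ and $\chi$ runs over the $16$ squarefree monomials in the coordinates.

The image of $C$ in the Weyl group preserves three orthogonal roots up to sign. So it lies in the group $(\bbZ/2)^4$ generated by their reflections and the reflection in the one pair of roots orthogonal to them. It follows that over $\bar k$ the $27$ lines of the family become rational after we adjoin square roots of the coordinates.

By Lemmas~\ref{lm:cayley} and~\ref{lm:Zj}, the surface over $F=k((t_1))\cdots((t_4))$ gives a point $z=(z_1,\dots,z_4)\in Z_3(F)$. By the previous paragraph, $F\bar k(\sqrt{z_1},\dots,\sqrt{z_4})$ contains all the $\sqrt{t_j}$. So the valuations of the $z_m$ form a basis of $\bbZ^4/2\bbZ^4$. By Springer's theorem the $16$ forms $\form{\chi(z)}$ are linearly independent over $\Witt(k)$. Since $I(z)=0$, all $c_\chi$ vanish.
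\end{proof}

\begin{pr}\label{pr:step}
Let $j\le2$. If $I$ vanishes on $Z_{j+1}$, then it vanishes on $Z_j$.
\end{pr}

\begin{proof}
We first parameterize $Z_j$. Let $\g'$ be the orthogonal complement of $\rho_1,\dots,\rho_j$, for the Killing form, in their centralizer in $\g$. Put $\q=\g'\cap\g_1$. For a geometric point $H$ of $Z_j$, the $\rho_m$ correspond to orthogonal roots $\beta_m$. In the corresponding copy of $\mathfrak{sl}_2$, the element $\rho_m$ is conjugate to a multiple of the coroot. Hence $\g'$ is the centralizer of these $j$ copies of $\mathfrak{sl}_2$:
\[
\g'=\h'\oplus\bigoplus_{\beta\perp\beta_1,\dots,\beta_j}\g_\beta,\qquad \h'=\h\cap\q=\bigcap_m\ker\beta_m .
\]
We have $K_j=T_jK'$, where $K'$ is connected with Lie algebra $\g'\cap\g_0$. Also $\dim\q=\dim\h'+\dim K'$. We use the following results of Kostant and Rallis \cite{KR}. The Jordan components of an element of $\q$ lie in $\q$. Every semisimple element of $\q$ is geometrically $K'$-conjugate into $\h'$. The resulting morphism from $\q$ onto the quotient of $\h'$ by the Weyl group of $\g'$ is equidimensional.

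Let $U\subset\q$ be the open set of elements that are regular semisimple in $\g'$, and put
\[
\widetilde U=\{(H,x)\in Z_j\times U: x\text{ is fixed by }H\}.
\]
This is open in a vector bundle over $Z_j$, and it meets every fiber. So every field-valued point of $Z_j$ lifts to $\widetilde U$. The projection $\widetilde U\to U$ is surjective. It is smooth because $\q=\h'+[\g'\cap\g_0,x]$ for regular $x\in\h'$.

Its geometric fibers are the orbits of $T_j$, which acts trivially on $\q$. Indeed, suppose $(H,x)$ and $(tgH,x)$ lie in $\widetilde U$, with $t\in T_j$ and $g\in K'$. Then $\h'$ and $g\h'$ both equal the centralizer of $x$ in $\g'$. Since $g$ fixes the coroots of the $\beta_m$, it normalizes $\h$, so $gH=H$. As $T_j$ is central in $K_j$, it has the same finite stabilizer at all points of $Z_j$. So $\widetilde U\to U$ is a torsor under a split torus $T$. Since $\operatorname{Pic}U=0$, we get $\widetilde U\cong U\times T$.

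Put $F=k(T)$. The generic value of $I$ on $\widetilde U$ is a class $\xi\in\Witt(F(\q))$, unramified on $U_F$ by (a). We show that it is unramified on all of $\q_F$. Let $O$ be the completed local ring at the generic point of a divisor in $\q_F\setminus U_F$, with fraction field $F'$ and residue field $\kappa$. We have a tautological point $(H,x)\in\widetilde U(F')$, with $x\in\q(O)$.

Let $\bar x=s+n$ be the Jordan decomposition of the reduction of $x$. By equidimensionality, exactly one pair of roots of $\g'$ vanishes on a conjugate of $s$ in $\h'$. So the centralizer of $s$ in $\g'$ has dimension $\dim\h'+2$, and its derived algebra is a form of $\mathfrak{sl}_2$. The nonregular semisimple elements of $\q$ form a set of dimension at most
\[
(\dim\h'-1)+(\dim K'-1)=\dim\q-2,
\]
because $r_\beta$ centralizes $\ker\beta$. Hence $n\neq0$.

By Hensel's lemma, $\g'\otimes O$ has a largest direct summand $\mathfrak l$ on which $\operatorname{ad}x$ is topologically nilpotent. It is stable under $\theta$, and its reduction is the centralizer of $s$. Comparing ranks, we see that over $\overline{F'}$ it is $\h'\oplus\g_\beta\oplus\g_{-\beta}$ for a root $\beta$ of $\g'$. So the $\theta$-fixed part of $\mathfrak l$ is generated over $O$ by a single element $y$, a multiple of $r_\beta$. In $\End(M)$ its square is a scalar $c\in O$.

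The reduction $\bar y$ spans the $\theta$-fixed part of the centralizer of $s$. By Lemma~\ref{lm:cartan}, it too is a nonzero multiple of an element of square $-1$. So $c$ is a unit. The element $\bar y/\sqrt{\bar c}$ has eigenvalues $\pm1$ on $M$, and hence integer eigenvalues on $\g$. In the above $\mathfrak{sl}_2$, the nilpotent elements on which $\theta=-1$ form the two eigenlines of $\operatorname{ad}\bar y$ with nonzero eigenvalue. Thus $[\bar y,n]=m\sqrt{\bar c}\,n$ for a nonzero integer $m$. Both $\bar y$ and $n$ are defined over $\kappa$, so $\bar c$ is a square in $\kappa$, and $c$ is a square in $O$.

Therefore $\sqrt{-1}\,r_\beta=\pm y/\sqrt c$ is defined over $F'$. By Lemma~\ref{lm:Zj}, $H$ is conjugate to a point of $Z_{j+1}(F')$. So $\xi$ vanishes over $F'$, and in particular it is unramified at $O$.

By (b), $\xi$ is constant. Choose $x_0\in U(k)$ fixed by $H_0$. The fiber of $\widetilde U$ over $x_0$ is $T_jH_0\subset Z_3$, where $I$ vanishes. So $\xi=0$ by (a). Applying (a) again, $I$ vanishes at every point of $\widetilde U$, and so at every point of $Z_j$.
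\end{proof}

Lemma~\ref{lm:base} and Proposition~\ref{pr:step} show that $I$ vanishes on $Z_0=Z$. This proves Theorem~\ref{thm:optimal}(2).

\section{Recovering the surface}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(1)]
The condition is necessary by the Main Theorem. Assume that it holds, and put $S_p=V\cap E_pV$. This is the radical of the alternating form $\omega_p$ on $V$, so the hypotheses force it to have dimension $2$. If $p,p'$ lie on skew lines, then $\omega_{p'}$ is nondegenerate on $S_p$, and $E_p$ changes its sign. So $E_p$ has determinant $-1$ on $S_p$. Let $v_p\in S_p$ span the $(-1)$-eigenline.

Let $(p_1,p_2,p_3)$ be a triad. The joint eigenspaces of the $E_{p_i}$ give an orthogonal decomposition $M=M_0\oplus\dots\oplus M_3$ into planes, with all three acting trivially on $M_0$. The six vectors $v_{\pm p_i}$ lie in the six sums $M_m\oplus M_n$, and they are mutually orthogonal. So their components in $M_m$ all lie on one line $N_m$. The sum $N_0\oplus\dots\oplus N_3$ is stable under $E_{p_1}$, so it is not $V$. It contains the three $S_{p_i}$, so the three lines $\bbP(S_{p_i})$ are coplanar. Likewise $N_1\oplus N_2\oplus N_3$ is not contained in $V$, so $v_{p_1},v_{p_2},v_{p_3}$ are dependent. They are not all proportional, since $E_{p_1}E_{p_2}E_{p_3}=1$. Hence they span a projective line.

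The lines $\bbP(S_p)$ thus meet exactly as prescribed by the configuration. In particular there are $27$ of them. Containing $b_6,a_1,\dots,a_5$ imposes at most $19$ conditions on a cubic form, so these six lines lie on a cubic surface $X$. Each other $b_j$, and then $a_6$, meets four skew lines of $X$ and so lies on $X$. On $c_{ij}$ the cubic form vanishes along the disjoint divisors of degree $2$ cut by $a_i+b_j$ and $a_j+b_i$. So $X$ contains all $27$ lines. A plane contains at most $3$ of them and a quadric at most $12$, so $X$ is irreducible. It is unique by B\'ezout's theorem, and therefore defined over $k$.

We check smoothness over $\bar k$. A singular point on one of the $27$ lines would lie on a second line in each of the five triangles through that line. But these five lines are skew. A singular point elsewhere would lie on a further line $\ell\subset X$. The line $\ell$ meets the plane of each triangle in one point. This point is on only one line of the triangle, since otherwise the plane would be tangent to $X$ there and would contain $\ell$. So $\ell$ meets $45/5=9$ of the lines, and the other $18$ form an even set. This contradicts Proposition~\ref{pr:H}(3).

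Finally, for a triad, $E_{p_1}$ interchanges $S_{p_1}\cap S_{p_2}$ and $S_{p_1}\cap S_{p_3}$, by \eqref{eq:relations}. So on $\bbP(S_p)$, the map $E_p$ agrees with the Segre involution on five of its orbits, and the two are equal. The map $p\mapsto[v_p]$ is then a Galois equivariant isomorphism $P\cong P_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(2)]
Let $F_0=k(t_1,\dots,t_6)$. Six skew lines form a basis of $\overline H$, so there is a configuration $P$ over $F_0$ with all lines rational in which these six lines have types $t_1,\dots,t_6$. The algebra $A_P$ is the Clifford algebra of $\form{t_1,\dots,t_6}$. By the decomposition in \eqref{eq:brauer}, it is a tensor product of three quaternion algebras whose entries are independent variables. So it is a division algebra of degree $8$. Let $Y$ be its Severi--Brauer variety, of dimension $7$. Then $A_P$ splits over $F=F_0(Y)$.

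Suppose that $P$ comes from a cubic surface $X$ over $F$. Then $X$ is the blow-up of $\bbP^2_F$ in six rational points, four of which can be put in standard position. So $X$ and its six exceptional lines descend to a field $F_0\subset F_1\subset F$ of transcendence degree at most $4$ over $F_0$. We may take $F_1$ algebraically closed in $F$. Then $F_1^*/(F_1^*)^2$ injects into $F^*/(F^*)^2$, so the six lines have types $t_1,\dots,t_6$ over $F_1$. By Corollary~\ref{cor:counts}(3), $A_P$ splits over $F_1$.

A point of $Y(F_1)\subset Y(F)$ is a rational map $Y\dashrightarrow Y$ whose image has dimension at most $4$. But Karpenko \cite{Karpenko} proved that every rational self-map of the Severi--Brauer variety of a division algebra of prime power degree is dominant. This is a contradiction.
\end{proof}

\end{document}
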